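\documentclass[11pt]{article}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\bE}{\operatorname*{\mathbb{E}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\score}[2]{\langle #2 \rangle_{#1}}

\title{Solving Turn-Taking Stochastic Games\\ by Freezing One Constraint at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zhang, Cheng and Conitzer proved that a Stackelberg extensive-form correlated equilibrium (SEFCE) of a two-player turn-taking stochastic game can be computed in polynomial time.
We give a simpler, self-contained proof.
Start with the Markov policy that is best for the follower, and move it in the leader's favor until an incentive constraint binds.
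Replace the action where this happens by a terminal payoff, and repeat.
Each round deals with an ordinary Markov decision process, and one induction shows that the result is optimal.
The proof needs no Pareto frontier curves and no numerical binary search, and the algorithm is strongly polynomial.
With the same search subroutine, we also give a short proof of their second result, that an optimal extensive-form correlated equilibrium (EFCE) can be approximated to error $\eps$ in time polynomial in the size of the game and $\log(1/\eps)$.
\end{abstract}

\section{Introduction}

In a dynamic game with extensive-form correlation \citep{vSF08}, a mediator recommends actions one at a time, as play unfolds.
If both players must be willing to obey, the recommendations form an extensive-form correlated equilibrium (EFCE).
If one player, the leader, can commit, then only the follower must be willing to obey, and the leader's best such scheme is a Stackelberg EFCE (SEFCE).

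Computing these equilibria is delicate when the game is given as a graph of states.
There is an incentive constraint for every history, there can be exponentially many histories, and optimal recommendations do depend on the history.
Nevertheless, \citet{ZCC} showed that in two-player, finite-horizon, turn-taking stochastic games, an SEFCE can be computed exactly in polynomial time.

Their proof attaches a Pareto frontier curve to each state-action pair.
It establishes concavity of the curves and a recursion for evaluating them in a given direction.
The recursion needs one ``pivotal point'' on each later curve, which is located by binary search over directions.
To make the search exact, the proof bounds the numerical resolution of the curves and deduces that their slopes are well separated.
Finally, it counts the memoized evaluations and reconstructs a strategy from the stored directions.
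In this paper we show that the theorem can be proved without this machinery.

\subsection{Our Results}

We reprove both results of \citet{ZCC} in their original generality.
The game has $n$ states and $m$ actions, and each input number has $L$ bits.
\begin{itemize}
    \item Our main contribution is a new proof that an SEFCE can be computed in time polynomial in $n$, $m$ and $L$ (Theorem~\ref{thm:sefce}, which covers their Theorems~2 and~3).
    \item We also show how to compute an $\eps$-EFCE whose objective value is at least that of any EFCE minus $\eps$, in time polynomial in $n$, $m$, $L$ and $\log(1/\eps)$ (Theorem~\ref{thm:efce}, which covers their Theorems~5 and~6).
    The first proof does not depend on this part.
\end{itemize}

The idea behind the first proof is to treat the constraints \emph{in the order in which they bind}, rather than from the last state to the first.
In this order, every constraint not yet treated is already satisfied by the current policy, and every constraint already treated can be replaced for good by a terminal payoff.
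So the algorithm only ever handles Markov policies in an ordinary Markov decision process (MDP).
Its correctness involves no precision parameter.
The proof also gives two extra conclusions.
The number of arithmetic operations does not depend on $L$, and there is an SEFCE that switches among at most $nm$ Markov policies, each of which randomizes in at most one state.

\subsection{Further Related Work}

The closest work is that of \citet{ZCC}, which builds on their weakly polynomial algorithm for planning with participation constraints \citep{ZCC22}.
We know of no other proof of their theorems.
For SEFCE we keep two of their ingredients, and prove both here.
One is the standard reduction by maximum punishment.
The other is the observation in their Lemma~5 that the follower's utilities have small denominators, which we need only to bound the length of our numbers.
Our treatment of EFCE stays closer to theirs, and Section~\ref{sec:efce} says what is borrowed.

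Commitment in sequential games was studied earlier by \citet{LC10} and \citet{BBH17}.
More recently, \citet{GM25} use iteration on sets of values to compute optimal correlated equilibria in infinite-horizon games, and \citet{ADF26} compute approximate normal-form correlated equilibria in Markov games.
These two papers concern different problems from ours.

Several ideas we use are classical.
Lemma~\ref{lem:search} is an instance of the parametric search of \citet{Meg79}.
Meeting a constraint with equality by mixing two policies that are optimal for the same weight is standard for constrained MDPs \citep{BR85}.
In our equilibrium, the weight on the follower's utility changes only when a constraint binds.
This pattern is well known in dynamic contract theory \citep{HH82,TW88,MM19}, and the algorithms of \citet{ABS20} for discounted games also treat slack and binding constraints differently.
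The order in which we freeze constraints resembles the largest-index-first computation of Gittins indices \citep{VWB85}.

\section{Preliminaries}

\paragraph{Stochastic games.}
We use the model of \citet{ZCC}.
The states are $1, \dots, n$; play starts in state $1$ and ends in state $n$.
In each state $s < n$, the acting player $\ap(s) \in \{1, 2\}$ picks one of $m$ actions $a$.
We call $e = (s, a)$ a \emph{pair}.
It yields rewards $r(e) = (r_1(e), r_2(e)) \in [0, 1]^2$, and play moves to a state $s' > s$ with probability $P(e, s')$.
All input numbers are multiples of $1/Q$, where $Q = 2^L$.
(Any other common denominator would serve equally well.)

\paragraph{Histories, strategies, and utilities.}
A \emph{history} $h$ is a sequence of pairs with increasing states, and $h + e$ is $h$ extended by the pair $e$.
A deterministic strategy $\pi$ prescribes an action $\pi(h, s)$ for each history and current state, whichever player is acting.
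A \emph{strategy} $\Pi$ is a distribution over deterministic strategies.
A history $h$ is \emph{admissible} if, with positive probability, $\pi \sim \Pi$ prescribes all the actions in $h$.
We write $\Pi \mid h$ for $\Pi$ conditioned on this event.

For an admissible $h$ whose last pair is $e$, let $v(h) \in \bR^2$ be the expected total reward from $e$ onward, including $e$, when play follows $\pi \sim \Pi \mid h$.
Thus
\begin{equation}
\label{eq:v}
    v(h) = r(e) + \sum_{s' < n} P(e, s') \bE_{\pi \sim \Pi \mid h}\bigl[v\bigl(h + (s', \pi(h, s'))\bigr)\bigr].
\end{equation}
The players' overall utilities are $U(\Pi) = \bE_{\pi \sim \Pi}[v((1, \pi(\emptyset, 1)))]$.

\paragraph{Extensive-form correlated equilibria.}
The mediator draws $\pi \sim \Pi$ and reveals each recommendation when it is due.
Consider an admissible $h$ ending with $(s, a)$, where $\ap(s) = i$.
Having been recommended $a$, player $i$ may \emph{deviate}: take another action and continue with any deterministic strategy, while the other player goes on following $\pi \sim \Pi \mid h$.
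Player $i$ is \emph{$\eps$-best responding} if at every such $h$, every deviation earns at most $v_i(h) + \eps$ in expectation from $s$ onward.
We drop $\eps$ when it is $0$.
A strategy is an \emph{$\eps$-EFCE} if both players are $\eps$-best responding.
It is an \emph{SEFCE} if it maximizes the utility $U_1$ of the leader (player~1) among the strategies under which the follower (player~2) is best responding.

\section{Stackelberg Extensive-Form Correlated Equilibria}
\label{sec:sefce}

\subsection{Overview of Our Approach}

\paragraph{Moving and freezing.}
The follower obeys as long as each recommendation is worth at least what they can guarantee alone.
The policy that is best for the follower meets this requirement.
We raise the weight $\lambda$ on the leader's utility from $0$ toward $1$, keeping the policy optimal for the weighted sum of utilities, until the constraint at some pair $e$ is about to fail.
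We then store the policy and \emph{freeze} $e$: from now on, $e$ ends the game and pays its current onward utilities.

Nothing is lost by freezing.
Any permissible continuation from $e$ gives the follower at least as much as the stored one, and has no larger weighted sum.
It can only compare worse as more weight moves to the leader.
Each pair is frozen at most once, so within $nm$ rounds we reach $\lambda = 1$.
In the real game, the mediator follows the last policy, and on playing a frozen pair switches to the policy stored for it.

\paragraph{An example.}
Chance leads to state $A$ or state $B$.
In each, the follower may quit, with rewards $(0, \frac34)$ in $A$ and $(0, \frac14)$ in $B$, or continue to a common state $C$.
In $C$ the leader chooses between rewards $(0, 1)$ and $(1, 0)$.
At $\lambda = \frac12$ these two choices tie, and we can gradually raise the probability $p$ of $(1, 0)$.
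The constraint for continuing from $A$ binds at $p = \frac14$, so we freeze that pair with reward $(\frac14, \frac34)$.
The one for $B$ binds at $p = \frac34$.
The mediator ends up using $p = \frac14$ after $A$ and $p = \frac34$ after $B$.

\subsection{Reduction to Constrained Planning}

Let $V_i(s)$ be what player $i$ can guarantee from state $s$.
That is, $V_i(n) = 0$, and $V_i(s)$ is the maximum (if $\ap(s) = i$) or the minimum (otherwise) over $a$ of
\begin{equation}
\label{eq:V}
    r_i(s, a) + \sum_{s'} P(s, a, s')\, V_i(s').
\end{equation}
These values always refer to the original game.
To \emph{add punishments} to a strategy is to change it as follows: if player $i$ is the first to disobey, then from that point on the other player is told to play the actions that minimize~\eqref{eq:V}.
This changes neither the admissible histories nor $v$.
The next lemma is standard, and its short proof is in Appendix~\ref{app}.

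\begin{lemma}
\label{lem:reduction}
    Fix a strategy $\Pi$ and a player $i$.
    \begin{itemize}
        \item[(a)] If $i$ is best responding, then $v_i(h) \ge V_i(s)$ for every admissible $h$ ending with a pair $(s, a)$.
        \item[(b)] If $v_i(h) \ge V_i(s) - \eps$ for every admissible $h$ ending with a pair $(s, a)$ where $\ap(s) = i$, then $i$ is $\eps$-best responding once punishments are added.
    \end{itemize}
\end{lemma}

\subsection{Safe Policies and Freezing}

We regard the game as an MDP in which the mediator picks all the actions.
The following definitions apply to this MDP and to the modified ones we derive from it.

\paragraph{Policies.}
A \emph{policy} $\sigma$ assigns a distribution over actions to each state, regardless of the history.
It is \emph{pure} if it never randomizes.
Its utility vectors are given by $u^\sigma(n) = (0, 0)$ and
\begin{equation}
\label{eq:u}
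    u^\sigma(e) = r(e) + \sum_{s'} P(e, s')\, u^\sigma(s'), \qquad u^\sigma(s) = \bE_{a \sim \sigma(s)}[u^\sigma(s, a)].
\end{equation}
For $\lambda \in [0, 1]$, the \emph{$\lambda$-score} of $z \in \bR^2$ is $\score{\lambda}{z} = \lambda z_1 + (1 - \lambda) z_2$.
A policy $\sigma$ is \emph{$\lambda$-optimal} if in each state $s$ it uses only actions $a$ that maximize $\score{\lambda}{u^\sigma(s, a)}$.
One \emph{pass} of backward induction, costing $O(n^2 m)$ operations, evaluates a policy or finds a pure $\lambda$-optimal one.
Backward induction also gives two familiar facts.
\begin{itemize}
    \item[(F1)] All $\lambda$-optimal policies have the same $\lambda$-score at each pair.
    So each state has a fixed set of $\lambda$-optimal actions, and a policy is $\lambda$-optimal exactly when it uses only these.
    \item[(F2)] The pure $\lambda$-optimal policy that breaks ties in the follower's favor gives the follower, at every pair, at least as much as any other $\lambda$-optimal policy.
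\end{itemize}

\paragraph{Safety.}
A policy $\sigma$ \emph{violates} the pair $(s, a)$ if $u^\sigma_2(s, a) < V_2(s)$, and is \emph{tight} at it if $u^\sigma_2(s, a) = V_2(s)$.
It is \emph{safe} if it violates no pair of the MDP, including pairs that it does not play.

\paragraph{Freezing.}
To \emph{freeze $e$ at $\sigma$} is to change the reward of $e$ to $u^\sigma(e)$ and make $e$ lead directly to state $n$.
By~\eqref{eq:u}, this leaves all utility vectors of $\sigma$ unchanged.
So if $\sigma$ was safe and $\lambda$-optimal, it still is.

\subsection{Finding the Next Pair to Freeze}

The optimal policy may change very often as $\lambda$ grows, so we jump directly to a weight where safety is lost.
The following lemma does this, and it assumes nothing about the property being tested.

\begin{lemma}
\label{lem:search}
    Label each pure policy good or bad, arbitrarily.
    Suppose we are given weights $\theta \le \eta$, a good $\theta$-optimal policy $\tau$, and a bad $\eta$-optimal policy $\rho$.
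    With $O(nm^2)$ passes and label queries, we can find $\lambda \in [\theta, \eta]$ and two pure $\lambda$-optimal policies, one good and one bad.
\end{lemma}
\begin{proof}
    We build a pure policy $\sigma$ from the last state to the first, shrinking $[\theta, \eta]$ so that each choice is optimal on the whole interval.
    When we reach state $s$, the vectors $u^\sigma(s, a)$ are already determined.
    The distinct lines $\lambda \mapsto \score{\lambda}{u^\sigma(s, a)}$ cross at no more than $m^2$ weights.
    Go through these weights, and for each $\lambda$ that is still strictly between $\theta$ and $\eta$, compute a pure $\lambda$-optimal policy.
    If it is good, let it and $\lambda$ replace $\tau$ and $\theta$; otherwise let them replace $\rho$ and $\eta$.
    Afterwards no crossing is interior to the interval, so some action is best on all of $[\theta, \eta]$.
    Let $\sigma(s)$ be that action.

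    In the end $\sigma$ is both $\theta$-optimal and $\eta$-optimal.
    Return $(\eta, \sigma, \rho)$ if $\sigma$ is good, and $(\theta, \tau, \sigma)$ if it is bad.
\end{proof}

\begin{lemma}
\label{lem:tight}
    Suppose an MDP has a safe $\theta$-optimal policy, and we are given a pure $1$-optimal policy that is unsafe.
    With $O(nm^2)$ passes, we can find a positive $\lambda \in [\theta, 1]$, a safe $\lambda$-optimal policy $\sigma$ that randomizes in at most one state, and a pair $e$ such that $\sigma$ is tight at $e$ and some other policy violates $e$.
\end{lemma}
\begin{proof}
    By (F2), one pass finds a safe \emph{pure} $\theta$-optimal policy.
    Lemma~\ref{lem:search} then gives $\lambda \in [\theta, 1]$ and pure $\lambda$-optimal policies $\tau$ and $\rho$, with $\tau$ safe and $\rho$ unsafe.
    They give the follower different utilities at some pair, so $\lambda > 0$ by (F1).

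    Turn $\tau$ into $\rho$ one state at a time.
    Every policy on the way is $\lambda$-optimal by (F1), and some step goes from safe to unsafe.
    So we may assume that $\tau$ and $\rho$ differ in just one state.
    Let $\sigma$ follow $\rho$ in that state with probability $p$, and follow $\tau$ otherwise.
    Then $\sigma$ is $\lambda$-optimal, and $u^\sigma = (1 - p) u^\tau + p u^\rho$ because no state is visited twice.
    Take
    \begin{equation}
    \label{eq:p}
        p = \min_{(s, a) \text{ violated by } \rho}\ \frac{u^\tau_2(s, a) - V_2(s)}{u^\tau_2(s, a) - u^\rho_2(s, a)} \ \in [0, 1).
    \end{equation}
    Then $\sigma$ is safe, and it is tight at any pair $e$ attaining the minimum.
\end{proof}

\subsection{Algorithm and Analysis}

Algorithm~\ref{alg:sefce} applies Lemma~\ref{lem:tight} until the leader's best policy is safe.
We write $u^j$ for the utility vectors of the policy $\sigma_j$ in the MDP $M_j$.

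\begin{algorithm}[!ht]
\KwIn{a turn-taking stochastic game.}
\KwOut{a value $\opt$, policies $\sigma_1, \dots, \sigma_k$, and pairs $e_1, \dots, e_{k - 1}$.}
    let $\lambda_0 \gets 0$, and let $\sigma_0$ be a pure $0$-optimal policy of the game\;
    let $M_1$ be the game without the pairs that $\sigma_0$ violates\;
    \For{$j = 1, 2, \dots$}{
        let $\rho$ be a pure $1$-optimal policy of $M_j$\;
        \If{$\rho$ is safe in $M_j$}{
            let $k \gets j$, $\lambda_k \gets 1$, $\sigma_k \gets \rho$, $\opt \gets u^k_1(1)$, and stop\;
        }
        get $(\lambda_j, \sigma_j, e_j)$ from Lemma~\ref{lem:tight}, applied to $M_j$ with $\theta = \lambda_{j - 1}$\;
        let $M_{j + 1}$ be $M_j$ with $e_j$ frozen at $\sigma_j$\;
    }
\caption{Computing an SEFCE by freezing.}
\label{alg:sefce}
\end{algorithm}

We first check that the algorithm is well defined.
The policy $\sigma_0$ gives the follower the most that any strategy can, from every state and every pair.
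In particular $u^{\sigma_0}_2(s) \ge V_2(s)$, so the actions of $\sigma_0$ are not deleted, and $\sigma_0$ is safe and $0$-optimal in $M_1$.
Likewise, $\sigma_j$ remains safe and $\lambda_j$-optimal in $M_{j + 1}$.
So Lemma~\ref{lem:tight} always applies, and $0 < \lambda_1 \le \lambda_2 \le \dots \le 1$.
A frozen pair $(s, a)$ gives the follower exactly $V_2(s)$ under every policy, so it is never violated again.
Hence the pairs $e_j$ are distinct, the algorithm stops with $k \le nm$, and
\begin{equation}
\label{eq:frozen}
    u^j(e_i) = u^i(e_i) \qquad \text{for all } i < j.
\end{equation}

The key lemma says that freezing loses nothing.

\begin{lemma}
\label{lem:key}
    Let $\Pi$ be any strategy under which the follower is best responding, and let $h$ be an admissible history ending with $e = (s, a)$.
    Then $e$ is not deleted, and for $j = 1, \dots, k$,
    \[
        \score{\lambda_j}{v(h)} \le \score{\lambda_j}{u^j(e)}.
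    \]
    In particular, $U_1(\Pi) \le \opt$.
\end{lemma}
\begin{proof}
    By Lemma~\ref{lem:reduction}(a), $V_2(s) \le v_2(h) \le u^{\sigma_0}_2(e)$, so $e$ is not deleted.
    For the inequality, use induction on $j$, and for fixed $j$, backward induction on $s$.
    \begin{itemize}
        \item Suppose $e$ is not frozen in $M_j$.
        For each admissible extension $h + (s', a')$, induction and the $\lambda_j$-optimality of $\sigma_j$ give
        \[
            \score{\lambda_j}{v(h + (s', a'))} \le \score{\lambda_j}{u^j(s', a')} \le \score{\lambda_j}{u^j(s')}.
        \]
        Since $e$ has its original reward and transitions, comparing~\eqref{eq:v} with~\eqref{eq:u} proves the claim.
        \item Suppose $e = e_i$ with $i < j$, and let $d = v(h) - u^i(e)$.
        By induction $\score{\lambda_i}{d} \le 0$, and by tightness $d_2 = v_2(h) - V_2(s) \ge 0$.
        As $\lambda_i > 0$, it follows that $d_1 \le 0 \le d_2$.
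        So $\score{\lambda}{d}$ is nonincreasing in $\lambda$, and $\score{\lambda_j}{d} \le 0$.
        By~\eqref{eq:frozen}, this is the claim.
    \end{itemize}
    Taking $j = k$ and $s = 1$ gives $U_1(\Pi) \le \max_a u^k_1(1, a) = \opt$.
\end{proof}

\begin{lemma}
\label{lem:time}
    Algorithm~\ref{alg:sefce} performs $O(n^4 m^4)$ arithmetic operations and comparisons, on rational numbers of $O(n^2 m L)$ bits.
\end{lemma}
\begin{proof}
    There are at most $nm$ rounds, each with $O(nm^2)$ passes.
    It remains to bound the numbers.
    All rewards and utilities at a state $s$ stay in $[0, n - s]$.
    In every $M_j$, each reward of the follower at $s$ is either an input number or $V_2(s)$.
    By backward induction, $V_2(s)$ and the follower's utilities at $s$ under pure policies are therefore multiples of $Q^{-(n - s)}$.
    So in every round, the probability $p$ in~\eqref{eq:p} has denominator at most $nQ^n$.

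    If the leader's rewards in $M_j$ have common denominator $D$, then the leader's utilities under pure policies have common denominator $DQ^n$.
    The one new reward mixes two of these with probability $p$.
    So each round multiplies $D$ by at most $nQ^{2n}$, and $D$ always has $O(n^2 m L)$ bits.
    Finally, every weight used is $0$, $1$, or the crossing point of two lines given by utilities of a pure policy.
\end{proof}

\subsection{Decoding the Output Strategy}

The output describes the following strategy $\Pi^*$ in the original game.
\begin{quote}
    The mediator keeps an index $j$, initially $k$.
    In state $s$, it recommends an action $a \sim \sigma_j(s)$.
    If $(s, a) = e_i$ for some $i < j$, it then sets $j \gets i$.
\end{quote}
The index is a function of the history.
Making the draws in advance, independently for each history and state, gives a distribution over deterministic strategies.
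We add punishments to it.

\begin{theorem}
\label{thm:sefce}
    The strategy $\Pi^*$ is an SEFCE, and the leader's utility under it is $\opt$.
    Algorithm~\ref{alg:sefce} runs in time polynomial in $n$, $m$ and $L$, and the distribution of the recommendation after any given history can be computed from its output in polynomial time.
\end{theorem}
\begin{proof}
    We claim that $v(h) = u^j(e)$ whenever the last pair $e = (s, a)$ of an admissible history $h$ was drawn with index $j$.
    Let $i$ be the index after the update, so that $i = j$ if there is no switch.
    In either case $e$ is not frozen in $M_i$, and $u^j(e) = u^i(e)$ by~\eqref{eq:frozen}.
    The next action is drawn from $\sigma_i$, so~\eqref{eq:v} and backward induction on $s$ give
    \[
        v(h) = r(e) + \sum_{s'} P(e, s')\, u^i(s') = u^i(e) = u^j(e).
    \]
    Since $\sigma_j$ is safe in $M_j$, the claim gives $v_2(h) \ge V_2(s)$, and the follower is best responding by Lemma~\ref{lem:reduction}(b).
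    The claim also gives $U_1(\Pi^*) = u^k_1(1) = \opt$, which is the best possible by Lemma~\ref{lem:key}.
    Lemma~\ref{lem:time} bounds the running time.
    One scan of a history yields the current index, and hence the distribution of the next recommendation.
\end{proof}

\section{Approximately Optimal Extensive-Form Correlated Equilibria}
\label{sec:efce}

When both players have constraints, the weight is pushed in both directions, and a single sweep no longer suffices.
Here we follow \citet{ZCC} in going backward through the states.
The point $q_e$ below plays the role of their pivotal point, and Lemma~\ref{lem:shortcut} that of their evaluation lemma.
Two changes shorten the proof.
We find $q_e$ exactly, using Lemma~\ref{lem:search}.
We then round it \emph{up} and add it to the MDP as a new action, so that no error enters the search or the optimality argument.

\subsection{Useful Facts}

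Call $z \in \bR^2$ \emph{acceptable} at $s$ if $z_{\ap(s)} \ge V_{\ap(s)}(s)$.
For an MDP obtained by adding actions to the game, define convex sets by $Z(n) = \{(0, 0)\}$ and
\[
    Z(e) = r(e) + \sum_{s'} P(e, s')\, Z(s'), \qquad
    Z(s) = \operatorname{conv}\Bigl\{z \in \bigcup_a Z(s, a) : z \text{ is acceptable at } s\Bigr\}.
\]
These sets are never computed, and adding actions only enlarges them.
They are nonempty: by backward induction, the acting player's maximizer of~\eqref{eq:V} yields a point of $Z(s)$ that is at least $(V_1(s), V_2(s))$ in both coordinates.
For any EFCE $\Pi$, backward induction with~\eqref{eq:v} and Lemma~\ref{lem:reduction}(a) shows that $v(h)$ is an acceptable point of $Z(e)$ whenever $h$ ends with $e$.
Hence $U(\Pi) \in Z(1)$.

\paragraph{Greedy policies.}
A pure policy $\sigma$ is \emph{$\lambda$-greedy} at $s$ if, among the actions $a$ for which $u^\sigma(s, a)$ is acceptable, it plays one with the highest $\lambda$-score.
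Call $s$ \emph{solved} if for every $\lambda$, and every $\sigma$ that is $\lambda$-greedy at all later nonterminal states, some $u^\sigma(s, a)$ is acceptable and has at least the $\lambda$-score of every point of $Z(s)$.

Suppose all nonterminal states after $s$ are solved, and consider policies on those states.
For every $\lambda$, one pass finds a $\lambda$-greedy policy.
Any such policy $\sigma$ has $u^\sigma(s') \in Z(s')$, with the highest $\lambda$-score in that set, for all $s' > s$.
Therefore
\begin{equation}
\label{eq:greedy}
    u^\sigma(e) \text{ lies in } Z(e) \text{ and maximizes the $\lambda$-score there, for each pair } e \text{ at } s.
\end{equation}
Lemma~\ref{lem:search} holds on these states with ``greedy'' in place of ``optimal''.
The proof is the same, using in each state only the lines of the acceptable actions.
That set of actions is nonempty, and it is determined by the later choices of $\sigma$, without reference to $\lambda$.

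\begin{lemma}
\label{lem:pivot}
    Suppose all nonterminal states after $s$ are solved, and let $e$ be a pair at $s$.
    With $O(nm^2)$ passes, we can decide whether $Z(e)$ has an acceptable point and, if so, find an acceptable point $q_e \in Z(e)$ that is best for the non-acting player.
    It has the form $q_e = (1 - p) u^\tau(e) + p u^\rho(e)$, where $p \in [0, 1]$ and $\tau, \rho$ are greedy policies.
\end{lemma}
\begin{proof}
    By symmetry, assume $\ap(s) = 2$.
    Call $\sigma$ good if $u^\sigma(e)$ is acceptable, and compute a $0$-greedy $\tau$ and a $1$-greedy $\rho$.
    By~\eqref{eq:greedy}, if $\tau$ is bad then $Z(e)$ has no acceptable point, and if $\rho$ is good then $q_e = u^\rho(e)$ works.
    Otherwise, Lemma~\ref{lem:search} replaces them by a good $\tau$ and a bad $\rho$ that are $\lambda$-greedy for the same $\lambda$.
    Both $u^\tau(e)$ and $u^\rho(e)$ maximize the $\lambda$-score on $Z(e)$, and their second coordinates differ, so $\lambda > 0$.
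    Let $q_e$ be their convex combination with second coordinate $V_2(s)$.
    Every acceptable $z \in Z(e)$ has $\score{\lambda}{z} \le \score{\lambda}{q_e}$ and $z_2 \ge (q_e)_2$, so $z_1 \le (q_e)_1$.
\end{proof}

\paragraph{Shortcuts.}
A \emph{shortcut} for $e$ is a new action at $s$ that leads directly to state $n$, with reward at least $q_e$ in both coordinates.
This reward is acceptable at $s$.

\begin{lemma}
\label{lem:shortcut}
    Suppose all nonterminal states after $s$ are solved.
    Add a shortcut for each original pair $e$ at $s$ for which $q_e$ exists.
    Then $s$ is solved.
\end{lemma}
\begin{proof}
    Again assume $\ap(s) = 2$.
    Let $\sigma$ be $\lambda$-greedy after $s$, and let $z \in Z(e)$ be acceptable, where $e$ is a pair at $s$.
    It suffices to find an acceptable $u^\sigma(s, a)$ that scores at least as much as $z$.
    If $u^\sigma(e)$ is acceptable, it works by~\eqref{eq:greedy}.
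    Otherwise $e$ is an original pair, and the segment from $z$ to $u^\sigma(e)$ contains a point $z' \in Z(e)$ with $z'_2 = V_2(s)$.
    By~\eqref{eq:greedy}, $z'$ scores at least as much as $z$.
    By the choice of $q_e$, we have $z' \le q_e$ in both coordinates.
    So the shortcut for $e$ works.
\end{proof}

\subsection{Algorithm and Analysis}

Let $\alpha \in \bR_+^2$ be the objective direction, with $0 < \|\alpha\|_1 \le 1$ and $L$-bit entries.
Let $0 < \eps \le 1$, and let $\delta$ be the largest power of $2$ not exceeding $\eps / n$.
For $s = n - 1, \dots, 1$, the algorithm adds the shortcuts of Lemma~\ref{lem:shortcut}.
The reward of each is $q_e$ with both coordinates rounded up to multiples of $\delta$, and the triple $(\tau, \rho, p)$ from Lemma~\ref{lem:pivot} is stored with it.
Finally, the algorithm computes a $\lambda$-greedy policy $\sigma$ for $\lambda = \alpha_1 / \|\alpha\|_1$.

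The mediator starts by following $\sigma$.
When its current policy picks the shortcut for $e = (s, a)$, it recommends $a$, and switches to the stored $\rho$ with probability $p$ and to the stored $\tau$ otherwise.
Let $\Pi^*$ be this strategy with punishments added.

\begin{theorem}
\label{thm:efce}
    The strategy $\Pi^*$ is an $\eps$-EFCE, and $\alpha \cdot U(\Pi^*) \ge \alpha \cdot U(\Pi) - \eps$ for every EFCE $\Pi$.
    Its description and its objective value can be computed with $\mathrm{poly}(n, m, \log(1 / \eps))$ arithmetic operations, on numbers of $\mathrm{poly}(n, m, L, \log(1 / \eps))$ bits.
\end{theorem}
\begin{proof}
    Let $w^\tau(s)$ be the true expected onward reward when the mediator arrives at $s$ with current policy $\tau$.
    A shortcut overstates the mixture it stands for by at most $\delta$, so backward induction gives
    \[
        w^\tau_i(s) \ge u^\tau_i(s) - (n - s)\delta \ge u^\tau_i(s) - \eps \qquad (i = 1, 2).
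    \]
    Each $u^\tau(s)$ is acceptable, because $\tau$ is greedy for some weight.
    If $h$ ends with a pair at $s$, then $v(h)$ is an average of vectors $w^\tau(s)$, since the current policy determines the recommendation and the remaining coin tosses are independent of the past.
    So $\Pi^*$ is an $\eps$-EFCE by Lemma~\ref{lem:reduction}(b).
    For every EFCE $\Pi$ we have $U(\Pi) \in Z(1)$, and state $1$ is solved, so
    \[
        \alpha \cdot U(\Pi) \le \alpha \cdot u^\sigma(1) \le \alpha \cdot w^\sigma(1) + \eps = \alpha \cdot U(\Pi^*) + \eps.
    \]

    There are at most $nm$ calls to Lemma~\ref{lem:pivot}, in MDPs with at most $2m$ actions per state.
    All rewards are multiples of $\delta / Q$, and the utilities of pure policies are multiples of $\delta Q^{-n}$ in $[0, 2n]$.
    So all weights and coin probabilities have polynomially many bits, and each rounding takes $O(\log(n / \delta))$ operations.
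    The vectors $w^\tau(s)$, for the at most $2nm + 1$ policies in use, are computed by backward induction.
    Each coin is tossed at most once, so $Q^n$ times the product of the coins' denominators is a common denominator for them.
\end{proof}

If the rounding is skipped, the same proof gives an exactly optimal EFCE in $\mathrm{poly}(n, m)$ arithmetic operations.
We claim no polynomial bound on the length of the numbers in that case.

\appendix

\section{Omitted Proof in Section~\ref{sec:sefce}}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
    By backward induction, always playing maximizers of~\eqref{eq:V} earns player $i$ at least $V_i(s)$ from $s$, whatever the other player does.
    Likewise, if the other player always plays minimizers, then $i$ earns at most $V_i(s)$.

    For (a), use backward induction on $s$.
    If~\eqref{eq:V} is at least $V_i(s)$ for the recommended action $a$, the claim follows from~\eqref{eq:v} and the induction hypothesis.
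    Otherwise $\ap(s) = i$ and $a$ is not a maximizer.
    Playing maximizers from $s$ onward is then a deviation, and it earns at least $V_i(s)$.
    Since $i$ is best responding, $v_i(h) \ge V_i(s)$.

    For (b), a deviation by $i$ at $s$ is answered by minimizers for the rest of the game.
    So it earns at most $V_i(s) \le v_i(h) + \eps$.
\end{proof}

\end{document}
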